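\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}

\begin{document}

\title{Algebraic instability of anisotropic steady states
in galactic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Rein asked whether anisotropic, spherically symmetric steady
states of the gravitational Vlasov-Poisson system are stable against
general perturbations. We show that on the linear level the answer is no,
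{\em however weak the anisotropy is}. For compactly supported states which
satisfy mild regularity and non-degeneracy conditions, the linearized flow
is unbounded in $L^2$, and the nonlinear flow obeys no Lipschitz stability
estimate. For a class which includes anisotropic polytropes, a fixed smooth
perturbation grows at least like $t^{1/2-o(1)}$, and in the nonlinear
system perturbations of size $\epsilon$ reach size $\epsilon^{5/6+o(1)}$.
The cause is a resonance with closed orbits. Nonlinear stability in the
purely qualitative sense of Lyapunov remains undecided.
\end{abstract}

\section{Introduction}

A basic task in galactic dynamics is to tell the stable equilibria of a
collisionless stellar system from the unstable ones \cite{BT}. The
phase space density $f=f(t,x,v)\geq 0$ of such a system, with
$x,v\in\R^3$, evolves by the Vlasov-Poisson system
\[
\partial_t f+v\cdot\partial_x f-\partial_x U_f\cdot\partial_v f=0,
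\qquad U_f=-\rho_f\ast\frac1{|\cdot|},\qquad \rho_f=\int f\,dv .
\]
Consider a spherically symmetric steady state $f_0=\phi(E,L)$ with density
$\rho_0$ and potential $U_0$, where
\[
E=\frac12|v|^2+U_0(x),\qquad L=|x\times v|^2 .
\]
It is called isotropic if $\phi$ does not depend on $L$. The standard
examples are the polytropes
\begin{equation}\label{poly}
f_0=(E_0-E)_+^k\,L^l ,
\end{equation}
which have compact support for $k<3l+7/2$, cf.\ \cite{BFH}.

{\sc Guo} and {\sc Rein} \cite{GR2} proved that a large class of isotropic
states is nonlinearly stable against perturbations without symmetry, and
{\sc Lemou, M\'ehats}, and {\sc Rapha\"el} \cite{LMR2} extended this to
essentially all compactly supported isotropic states with $\phi'<0$.
Anisotropic states with $\partial_E\phi<0$ are stable against spherically
symmetric perturbations \cite{G,GR1,LMR1}. Their behavior under general
perturbations is posed as an open problem in \cite{GR2} and again in
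\cite{LMR2}. The usual expectation is that strong anisotropy causes
instability while weak anisotropy is harmless.

The purpose of this paper is to show that for linear stability, understood
as boundedness of the perturbation in $L^2$, the dividing line is isotropy
itself. The linearized system reads
\begin{equation}\label{lin}
\partial_t g+Dg=\partial_xU_g\cdot\partial_v f_0,\qquad
D:=v\cdot\partial_x-\partial_xU_0\cdot\partial_v .
\end{equation}
Let $f_0$ be sufficiently regular, and let $\rho_0$ be positive and analytic
in a ball or a shell and zero outside, as in the usual models. We
prove that (\ref{lin}) has unbounded solutions as soon as
$\partial_L\phi\not\equiv0$. Neither the sign nor the size of
$\partial_L\phi$ matters, and nothing is assumed about the spectrum.
Under a further condition on $f_0$ we obtain rates. It holds for
(\ref{poly}) with $k\geq1$ and $l\geq1/2$, and for certain states which are
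arbitrarily close to the stable isotropic polytropes. There is then one
function $h\in C_c^\infty(\R^6)$ such that the solution of (\ref{lin}) with
$g(0)=h$ and the solution of the nonlinear system with
$f(0)=f_0+\epsilon h$ satisfy
\[
\sup_{s\leq t}\|g(s)\|_2\geq t^{1/2-o(1)},\qquad
\sup_{t\leq\epsilon^{-1/3}}\,\inf_{a\in\R^3}
\|f(t)-f_0(\cdot+a,\cdot)\|_2\geq\epsilon^{5/6+o(1)} .
\]
For the isotropic polytropes and data of the same kind, these two
quantities are $O(1)$ and $O(\epsilon)$, even when the suprema are
taken over all times.

The mechanism is the following. Every star keeps its orbital plane. A
non-uniform distribution of these planes therefore does not phase mix, and
it produces a static, non-spherical field. This field acts resonantly on
the closed orbits. There it changes $L$ steadily but leaves $E$ alone,
which an isotropic state does not notice. The difficulty is
self-consistency: the response of the galaxy is as large as the field which
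causes it, and it might cancel that field on the resonant orbits. The new
element of our analysis is a solution of the adjoint equation which rules
out such a cancellation. It is built from potentials of high radial
frequency, for which self-gravity is weak, and the low frequencies are
eliminated by counting dimensions. The resulting test functions apply
directly to the nonlinear system.

We do not prove that arbitrarily small perturbations reach a fixed
distance from $f_0$, so the question of \cite{GR2} remains open in its
qualitative nonlinear form. Nor do we claim that there are growing modes or
that the field grows. What we exclude is the linear and the Lipschitz
stability which energy-Casimir methods provide in the isotropic case.

The paper is organized as follows. Section~2 contains the assumptions and
the Fourier expansion along orbits. In Section~3 we study the potentials
which a family of closed orbits generates, and in Section~4 we solve the
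adjoint equation. The general instability result is proved in Section~5,
and the rates in Section~6.

We end with some remarks on related work. Linear stability of
isotropic states goes back to {\sc Antonov} \cite{An}, cf.\ also
\cite{BMR}; quantitative nonlinear estimates are given in \cite{Le,LMR2}.
For anisotropic states, {\sc Perez} and {\sc Aly} \cite{PA} obtain
positivity of the energy on a restricted class of perturbations.
Exponential instability caused by an excess of radial orbits is studied,
numerically and by formal asymptotics, in \cite{BGH,PP}. The rigorous
growing modes in \cite{GL,WGLZ} belong to states which are not monotone
in $E$. Three ingredients of our argument are classical. The expansion
along orbits and the secular effect of a {\em prescribed} resonant
potential can be found in \cite{LK,TW}. The obstruction at closed orbits is
Poincar\'e's, and {\sc Grad} \cite{Gr} used it in a similar way for plasma
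equilibria. Reducing the problem to an operator on potentials by averaging
along trajectories follows {\sc Guo} and {\sc Lin} \cite{GL}.

\section{Preliminaries}

Throughout, $f_0=\phi(E,L)\in C_c\cap H^1(\R^6)$ is a non-trivial,
non-negative steady state, and $\phi$ is $C^1$ on the set
$\{\phi>0,\,L>0\}$. We extend its derivatives $\phi_E,\phi_L$ by zero and put
\[
w:=|\phi_E|+\sqrt L\,|\phi_L|,\qquad M(r):=r^2U_0'(r),\qquad
\alpha(r):=\frac{rM'(r)}{M(r)} .
\]
Since $\rho_0$ is radial and continuous, $U_0\in C^2(\R^3)$. For $L>0$ the
function $U_0(r)+L/2r^2$ has only one critical point. Hence a bounded,
non-circular orbit with invariants $J=(E,L)$ oscillates between two radii
$r_-<r_+$, at which $\ddot r\neq0$. These radii can serve as coordinates
instead of $J$. We denote by $T(J)$ the radial period, and by $\Theta(J)$
the angle swept out during one such period.

\smallskip\noindent
{\bf Assumptions on $f_0$}:
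\begin{itemize}
\item[(A1)] $\iint w^2|x|^{-1}dv\,dx<\infty$.
\item[(A2)] There is a non-circular orbit $J_\ast$ with $L>0$ such that
$\phi$ is $C^\infty$ near $J_\ast$, $\rho_0$ is $C^\infty$ near
$[r_-,r_+]$, and $\phi>0$, $\phi_L\neq0$, $\nabla_J\Theta\neq0$ at $J_\ast$.
\end{itemize}

To discuss (A2) we need a formula for $\Theta$. Let
\[
e:=\frac{r_-}{r_+},\qquad
\frac1{r_\theta}:=\frac{1-\theta}{r_+}+\frac\theta{r_-},\qquad
p(\theta):=\frac{U_0(r_+)-U_0(r_\theta)}{U_0(r_+)-U_0(r_-)} .
\]
As a function of the polar angle, $u=1/r$ satisfies
$(du/d\vartheta)^2=2(E-U_0)/L-u^2$, and the right hand side vanishes at
$1/r_\pm$. This gives
\begin{equation}\label{theta}
\Theta=2\int_0^1\Bigl[\theta(1-\theta)
+\frac{1+e}{1-e}\,(p(\theta)-\theta)\Bigr]^{-1/2}d\theta .
\end{equation}
Since $p'(\theta)$ is proportional to $M(r_\theta)$, the function $p$ is
concave, and $\Theta\leq2\pi$.

\begin{lemma}\label{analytic}
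Let $\phi$ be $C^\infty$ on $\{\phi>0,\,L>0\}$, and let
$\{r>0\mid\rho_0(r)>0\}$ be an interval on which $\rho_0$ is analytic.
Then {\rm(A2)} holds unless $\phi_L\equiv0$.
\end{lemma}

\prf By (\ref{theta}), $\Theta$ is analytic on the connected set of all
pairs $r_-<r_+$ in this interval, and
$\Theta\to2\pi(1+\alpha(r))^{-1/2}$ as $r_\pm\to r$. If $\Theta$ were
constant, $M$ and hence $\rho_0$ would be multiples of powers of $r$. This is
impossible, because $\rho_0$ vanishes at the outer radius. So
$\nabla_J\Theta\neq0$ on a dense set, which meets the open set where
$\phi>0$ and $\phi_L\neq0$. \prfe

\noindent{\bf Remark.} In each of the following cases $\rho_0$ is an
analytic function of $r$ and $U_0$ where it is positive, so that
Lemma~\ref{analytic} applies. Thus (A1) and (A2) hold for all compactly
supported states of these types:
\begin{itemize}
\item[(a)] the polytropes (\ref{poly}) with $k>1/2$ and $l>0$, and the shells
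$(E_0-E)_+^k(L-L_0)_+^l$ with $k,l>1/2$ and $L_0>0$;
\item[(b)] the Michie-King models $e^{-\beta L}(e^{E_0-E}-1)_+$ with
$\beta>0$;
\item[(c)] the Osipkov-Merritt polytropes $(E_0-E-\beta L)_+^k$ with
$k>1/2$ and $\beta>0$.
\end{itemize}

Fix $E_1<0$ such that the bounded, invariant set $\Omega:=\{E<E_1\}$
contains $\supp f_0$. By $\la\cdot,\cdot\ra$ we denote the scalar product of
$L^2(\Omega)$, and norms $\|\cdot\|_p$ are taken in phase space. The
positive constants $c,C$ may depend on $f_0$ and may change from line to
line. The operator $D$ generates the unitary group $e^{sD}$ of composition
with the characteristic flow of $U_0$. Let $P$ be the orthogonal projection
onto $\ker D$, and let
\[
BU:=\partial_xU\cdot\partial_vf_0 .
\]
For $F\in\dot H^1(\R^3)$ the mean of $|F|^2$ over the sphere $|x|=r$ is at
most $(4\pi r)^{-1}\int|\nabla F|^2dx$. We apply this to $F=\nabla U_g$ and
find from (A1) that $\|BU_g\|_2\leq C\|g\|_2$. Hence (\ref{lin}) defines a
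strongly continuous group on $L^2(\Omega)$, and for $\chi$ in the domain
of $D$,
\begin{equation}\label{weak}
\frac d{dt}\la g,\chi\ra=\la g,D\chi\ra+\la BU_g,\chi\ra .
\end{equation}

Next we expand along orbits. Let $z_J(s)$ be the trajectory with
invariants $J$ and position $r(s)(\cos\vartheta(s),\sin\vartheta(s),0)$,
where $r(0)=r_+$, $\vartheta(0)=0$, and $\dot\vartheta>0$. Almost every
point of $\Omega$ has a unique representation $Az_J(s)$ with $A\in SO(3)$
and $0\leq s<T$, and $dx\,dv=4\pi^2dE\,dL\,ds\,dA$. Let $Y$ be a real
spherical harmonic of even degree $q\geq2$ with mean square one, and write
\[
Y\bigl(A(\cos\vartheta,\sin\vartheta,0)\bigr)
=\sum_{|m|\leq q}Y_m(A)\,e^{im\vartheta}.
\]
The $Y_m$ are matrix coefficients of $SO(3)$. By Schur's relations they are
orthogonal to each other and to the coefficients of every harmonic which
is orthogonal to $Y$. The function $Y_0$ is the mean of $Y$ over the great
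circle in the orbital plane, and $Y_0\not\equiv0$ because $q$ is even. Also
$Y_q\not\equiv0$, because $\re(x_1+ix_2)^q$ is a linear combination of
rotations of $Y$. For $|m|\leq q$ and $n\in\Z$ let
\[
\omega_{mn}:=\frac{m\Theta+2\pi n}T,\qquad
e_{mn}:=Y_m(A)\,e^{i\omega_{mn}s},\qquad
\omega_\ast:=\min\{|\omega_{mn}|\mid\omega_{mn}\neq0\}.
\]
The $e_{mn}$ are continuous across $s=T$, they are orthogonal on each level
set of $J$, and $De_{mn}=i\omega_{mn}e_{mn}$.

Let $\X$ be the space of all $u=u(r)Y(x/|x|)\in\dot H^1(\R^3)$; we call
$u(r)$ the profile of $u$. Its scalar product is
\[
(u,\tilde u):=\frac1{4\pi}\int\nabla u\cdot\nabla\tilde u\,dx
=\int_0^\infty\bigl(r^2u'\tilde u'+q(q+1)u\tilde u\bigr)dr ,
\]
and $|u(r)|\leq r^{-1/2}\|u\|_\X$. The vector field $\partial_vL$ is a
rotation in the orbital plane with angular speed $2\sqrt L$. Therefore,
for $u\in\X$,
\begin{equation}\label{four}
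u=\sum_{m,n}\hat u_{mn}(J)\,e_{mn},\qquad
Bu=\sum_{m,n}i\bigl(\phi_E\,\omega_{mn}+2m\sqrt L\,\phi_L\bigr)\,
\hat u_{mn}\,e_{mn},
\end{equation}
where
\[
\hat u_{mn}(J)=\frac1T\int_0^Tu(r(s))
\cos\bigl(m\vartheta(s)-\omega_{mn}s\bigr)ds .
\]

Finally, fix an even function $0\leq\eta\in C_c^\infty(]-1,1[)$ with
integral one. Let $\eta_1$ be the odd function with
$\eta_1(s)=-\int_s^\infty\eta$ for $s>0$. For $0<\sigma\leq1$ put
\[
\Pi_\sigma:=\int\sigma\eta(\sigma s)\,e^{sD}ds,\qquad
F_\sigma:=\int\eta_1(\sigma s)\,e^{sD}ds ,
\]
so that $DF_\sigma=1-\Pi_\sigma$. The operators $F_\sigma$,
$\Pi_\sigma-P$, and $D\Pi_\sigma$ annihilate the terms in (\ref{four}) with
$\omega_{mn}=0$. They multiply the other terms by factors which are
bounded, respectively, by
\begin{equation}\label{mult}
\frac C{\sigma+|\omega_{mn}|},\qquad
\frac{C\sigma}{\sigma+|\omega_{mn}|},\qquad
\frac{C\sigma^2}{\sigma+|\omega_{mn}|}.
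\end{equation}
The reflection $v\mapsto-v$ reverses the flow. So for $u\in\X$ the
functions $\Pi_\sigma u$ and $Pu=\lim_{\sigma\to0}\Pi_\sigma u$ are even in
$v$, while $BU_g$ is odd. Hence
\begin{equation}\label{parity}
\la BU_g,\Pi_\sigma u\ra=\la BU_g,Pu\ra=0,\qquad g\in L^2(\Omega).
\end{equation}

\section{Potentials generated by closed orbits}

From now on we assume (A1) and (A2). Condition (A2) is open and
$\nabla_J\Theta\neq0$. After moving $J_\ast$ we may thus assume that
$\Theta(J_\ast)=2\pi n_0/q$ with integers $n_0$ and $q\geq2$, where $q$ is
even. This fixes the degree of $Y$. We abbreviate
\[
\omega:=\omega_{q,-n_0},\qquad\hat u:=\hat u_{q,-n_0}.
\]
Near $J_\ast$ the equation $\omega=0$ defines a smooth curve $\Gamma$ of
closed orbits. After moving $J_\ast$ along $\Gamma$ we may assume that near
$J_\ast$ each of the functions $r_\pm$ either is constant on $\Gamma$ or has
a non-vanishing derivative along it. At least one of them is not constant.
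We call it $r_1$, and the other one $r_2$.

Let $O=I_1\times I_2$ be a small open rectangle about $J_\ast$ in the
coordinates $(r_1,r_2)$, such that $I_1$ and $I_2$ have disjoint closures.
Let $\tau=\tau_1(r_1)$, where $\tau_1$ is affine and so steep that the arc
$\{\omega=0,\,|\tau|\leq4\}$ is a compact subset of $O$. Then
$(\omega,\tau)$ are coordinates on $O$ as well. Let $A_i\subset I_i$ be the
range of $r_i$ on this arc. If $r_2$ is not constant on $\Gamma$, we define
$\tau_2$ near $A_2$ by requiring $\tau=\tau_2(r_2)$ on $\Gamma$. If it is
constant, all terms below which contain $\tau_2$ are to be omitted.

Fix $b\in C_c^\infty(]-4,4[)$ with $b=1$ on $[-\pi,\pi]$. Let $N$ be a large
integer and $0<\delta\leq N^{-10}$. The index $j$ always runs through the
integers $6N\leq j<12N$. We define $\psi_j\in\X$ by
\begin{equation}\label{psij}
(u,\psi_j)=j^{5/2}\iint\frac1\delta\,\eta\Bigl(\frac\omega\delta\Bigr)
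b(\tau)\cos(j\tau)\,\hat u(\omega,\tau)\,d\omega\,d\tau,\qquad u\in\X .
\end{equation}
For $\gamma=(\gamma_j)\in\R^{6N}$ we write
$\psi_\gamma:=\sum\gamma_j\psi_j$, and similarly for other families. The
first lemma says that these potentials concentrate at the turning points.

\begin{lemma}\label{wkb}
There are smooth functions $a_i$ supported in $A_i$, with $a_1\neq0$ where
$|\tau_1|\leq\pi$, such that with
$p_j:=Y\,\re\bigl(a_1e^{ij\tau_1}+a_2e^{ij\tau_2}\bigr)$,
\[
\|\psi_\gamma\|_\X\leq CN|\gamma|,\qquad
\|\psi_\gamma-p_\gamma\|_2\leq CN^{-1}|\gamma| .
\]
\end{lemma}

\prf Profiles of elements of $\X$ are locally H\"older continuous with
exponent $1/2$, so
$|\hat u(\omega,\tau)-\hat u(0,\tau)|\leq C|\omega|^{1/2}\|u\|_\X$. If we
replace $\delta^{-1}\eta(\omega/\delta)$ by the Dirac measure, $\psi_j$
therefore changes by $O(N^{-5/2})$ in $\X$, and it suffices to treat this
case. On $\Gamma$,
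\[
\hat u(0,\tau)=\frac2T\int_{r_-}^{r_+}u(r)\frac{\cos q\vartheta}{|\dot r|}\,dr
=\int_{r_-}^{r_+}\frac{u(r)\,\kappa(r,\tau)\,dr}{\sqrt{(r_+-r)(r-r_-)}} .
\]
At both turning points $q\vartheta$ is a multiple of $\pi$. So $r$ and
$\cos q\vartheta$ are even in time about these points, and
$\cos q\vartheta$ is a smooth function of $r$ and $\tau$. Thus $\kappa$ is
smooth up to $r=r_\pm$ and does not vanish there. By (\ref{psij}) the
profile of $\psi_j$ solves
\begin{equation}\label{ode}
-(r^2\psi_j')'+q(q+1)\psi_j=j^{5/2}\,\re\int
\frac{b(\tau)\,\kappa(r,\tau)\,e^{ij\tau}}{\sqrt{(r_+-r)(r-r_-)}}\,d\tau,
\end{equation}
where we integrate over those $\tau$ for which $r_-<r<r_+$.

For $r$ away from $A_1\cup A_2$ the amplitude is smooth in $\tau$. The same
is true near $A_2$ if $r_2$ is constant, with an integrable singularity in
$r$. These radii contribute $O(j^{-\infty})$ in $L^1(dr)$. Near the range of
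a non-constant $r_i$ the amplitude is a smooth function times
$(\pm(\tau-\tau_i(r)))_+^{-1/2}$. For $F\in C_c^\infty(\R)$ one has the
expansion
\[
\int_0^\infty t^{-1/2}F(t)\,e^{\pm ijt}dt\sim
\sum_{\mu\geq0}c_\mu^\pm F^{(\mu)}(0)\,j^{-\mu-1/2},\qquad c_0^\pm\neq0,
\]
uniformly for $F$ in bounded sets, cf.\ \cite[Ch.~VIII]{St}. Hence the
right hand side of (\ref{ode}) has an expansion in terms
$\re(j^{2-\mu}b_{i\mu}(r)e^{ij\tau_i(r)})$. The $b_{i\mu}$ are smooth and
supported in $A_i$, and $b_{i0}$ is $b\circ\tau_i$ times a function without
zeros. The operator on the left of (\ref{ode}) maps $ae^{ij\tau_i}$ to
$j^2r^2\tau_i'^2ae^{ij\tau_i}$ plus terms of lower order in $j$. So we can
solve recursively for smooth functions $a_{i\mu}$ supported in $A_i$,
beginning with $a_i:=a_{i0}=b_{i0}/(r\tau_i')^2$. Integrable functions on a
compact subset of $]0,\infty[$ are bounded functionals on $\X$, and we obtain
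\[
\psi_j=Y\,\re\sum_{i=1}^2\sum_{\mu=0}^3j^{-\mu}a_{i\mu}e^{ij\tau_i}
+O(j^{-2})\quad\mbox{in }\X .
\]
Both estimates now follow from Parseval's identity in the variables
$\tau_i$. \prfe

Next we show that $p_\gamma$ has an invariant part of size at least
$cN^{-1/2}$, while the slowly varying parts of the $p_j$ are much smaller.
We call $h$ {\em even} if $h(-x,-v)=h(x,v)$, and the average of $h(Ax,Av)$
over $A\in SO(3)$ its {\em spherical mean}. For a compact set
$K\subset\{f_0>0,\,L>0\}$, which is fixed in the next proof, let
\[
\A:=\{h\in L^2(\Omega)\mid\supp h\subset K,\ Dh=0,\
h\mbox{ even with spherical mean }0\}.
\]

\begin{lemma}\label{inv}
\begin{itemize}
\item[{\rm(a)}] If $N$ is large and $|\gamma|=1$, there is
$h\in\A\cap C^\infty$ with
\[
\|h\|_2=1,\qquad\|h\|_{C^s}\leq C_sN^{s+1}\ \mbox{for all }s,\qquad
\la h,p_\gamma\ra\geq cN^{-1/2}.
\]
\item[{\rm(b)}] $\sum_j\|(\Pi_\sigma-P)p_j\|_2^2\leq\varrho(\sigma)^2$,
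where $\varrho$ does not depend on $N$ and $\varrho(\sigma)\to0$ as
$\sigma\to0$.
\end{itemize}
\end{lemma}

\prf (a) Choose $\zeta\in C_c^\infty(I_1\times(I_2\setminus A_2))$ with
$0\leq\zeta\leq1$ and with $\zeta=1$ on $\{|\tau_1|\leq\pi\}\times I'$ for
some interval $I'$. Let $K:=\{J\in\supp\zeta\}$. Let $\bar p(J)$ be the mean
of the profile of $p_\gamma$ over one radial period. An orbit in $K$ has no
turning point in $A_2$, so the terms with $a_2$ contribute $O(N^{-\infty})$
to $\bar p$. For the terms with $a_1$ the phase has a non-degenerate
critical point at the turning point $r_1$. By stationary phase,
\[
\bar p=\re Z+O(N^{-1}),\qquad
Z:=Z_0(J)\sum_j\gamma_j\,j^{-1/2}e^{ij\tau_1(r_1)},
\]
where $Z_0$ is $a_1(r_1)$ times a smooth function without zeros. Now
$2(\re Z)^2=|Z|^2+\re Z^2$. The last term contains only frequencies
$\geq12N$, so its integral against a smooth, compactly supported weight is
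$O(N^{-\infty})$. Parseval's identity on $|\tau_1|\leq\pi$ then shows that
$\tilde h:=\zeta\,\bar p\,Y_0$ satisfies $\|\tilde h\|_2\geq cN^{-1/2}$.
By (\ref{four}) and $\zeta\geq\zeta^2$ we have
$\la\tilde h,p_\gamma\ra\geq\|\tilde h\|_2^2$. Clearly $\tilde h\in\A$ and
$\|\tilde h\|_{C^s}\leq C_sN^{s+1/2}$. We take
$h:=\tilde h/\|\tilde h\|_2$.

(b) For a small, fixed $t_0>0$ let $y_j:=\int_0^{t_0}e^{-s}e^{sD}p_j\,ds$.
The corresponding multiplier has modulus at least
$c/(1+|\omega_{mn}|)$. So by (\ref{mult}),
\[
\|(\Pi_\sigma-P)p_j\|_2^2\leq C\int_\Omega m_\sigma^2\,y_j^2,\qquad
m_\sigma:=\frac{\sigma(1+\omega_\ast)}{\sigma+\omega_\ast}\leq1 .
\]
Note that $m_\sigma\to0$ almost everywhere as $\sigma\to0$.

The function $y_j$ vanishes unless $|x|$ lies in a small compact
neighborhood $A'$ of $A_1\cup A_2$. Along a trajectory near $A_i$ consider
the phase $\varphi(s):=\tau_i(r(s))$ and the quantity
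$\Delta:=|\dot r|+|\ddot r|$. Since $\tau_i'\neq0$ and
$|\dddot r|\leq C|\dot r|$,
\[
c\Delta\leq|\dot\varphi|+|\ddot\varphi|\leq C\Delta,\qquad
|\dddot\varphi|\leq C\Delta .
\]
If $t_0$ is small, $\Delta$ is thus comparable to $\Delta(0)$ on
$[0,t_0]$, and one of $|\dot\varphi|$, $|\ddot\varphi|$ is at least
$c\Delta(0)$ on all of this interval. We integrate by parts in the first
case and use van der Corput's lemma in the second. Together with the
trivial bound this gives $|y_j|\leq C(j\Delta)^{-1/2}$. Therefore
\[
\sum_j\|(\Pi_\sigma-P)p_j\|_2^2\leq
C\int_{\Omega\cap\{|x|\in A'\}}\frac{m_\sigma^2}\Delta=:\varrho(\sigma)^2 .
\]
For fixed $x$ we have $\ddot r=(L-rM(r))/r^3$ and
$dv=\pi r^{-2}d\dot r\,dL=\pi r\,d\dot r\,d\ddot r$. So $1/\Delta$ is
integrable, and $\varrho(\sigma)\to0$ by dominated convergence. \prfe

\section{The adjoint equation}

We now construct a test function $\chi$ for which the right hand side of
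(\ref{weak}) is almost a conserved quantity. The strength of the response
of the steady state at frequency $\sigma$ is measured by
\[
W:=w\,\Bigl(1+\frac1{\sigma+\omega_\ast}\Bigr),\qquad
\Lambda(\sigma):=1+\int_\Omega\frac W{|x|} .
\]
By (A1), $\Lambda(\sigma)$ is finite.

\begin{theorem}\label{adjoint}
There is $C_0>0$ such that for $0<\sigma\leq1$,
$N\geq C_0\Lambda(\sigma)^2$, and $0<\delta\leq N^{-10}$ there exist
$\psi\in\X$, $\chi_0\in C_c^\infty(\Omega)$, and $h\in\A\cap C^\infty$ with
the following properties.
\begin{itemize}
\item[{\rm(a)}] The function $\chi:=-F_\sigma\psi-\chi_0$ satisfies
\[
\la g,D\chi\ra+\la BU_g,\chi\ra=\la g,\Pi_\sigma\psi\ra-\la g,D\chi_0\ra,
\qquad g\in L^2(\Omega).
\]
\item[{\rm(b)}] $\|\psi\|_\X\leq CN$,
$\|(\Pi_\sigma-P)\psi\|_2\leq\varrho(\sigma)N^{-1/2}+C\Lambda(\sigma)N^{-1}$,
and
\[
\delta^{1/2}\|\chi_0\|_2+\delta^{-1/2}\|D\chi_0\|_2
+\delta^2\|\partial_v\chi_0\|_\infty\leq CN^3 .
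\]
\item[{\rm(c)}] $\|h\|_2=1$, $\|h\|_{C^s}\leq C_sN^{s+1}$, and
$\la h,\psi\ra\geq cN^{-1/2}$.
\end{itemize}
\end{theorem}

\prf For a unit vector $\gamma$, to be chosen below, let
\[
\chi_0:=\frac1\delta\,\eta\Bigl(\frac\omega\delta\Bigr)\,b(\tau)
\sum_j\gamma_j\,j^{5/2}\cos(j\tau)\;G_0(J)\,\re(ie_{q,-n_0}).
\]
By (\ref{four}), the only part of $Bu$ which is not orthogonal to $\chi_0$ is
\[
2\bigl(\phi_E\,\omega+2q\sqrt L\,\phi_L\bigr)\,\hat u\,\re(ie_{q,-n_0}).
\]
The factor in parentheses does not vanish near $\Gamma$, since
$\phi_L\neq0$. This is the only place where anisotropy is used. Comparing
with (\ref{psij}), we can choose the smooth function $G_0$, independently of
$N$, $\delta$, and $\gamma$, such that
\begin{equation}\label{chi0}
\la Bu,\chi_0\ra=(u,\psi_\gamma),\qquad u\in\X .
\end{equation}
The support of $\chi_0$ has measure $O(\delta)$, and $|\omega|\leq\delta$
there. This gives the bounds for $\chi_0$ in (b).

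Define an operator $S$ on $\X$ by
$(u,S\tilde u):=-\la Bu,F_\sigma\tilde u\ra$. By (\ref{four}) and
(\ref{mult}),
\begin{equation}\label{S}
|(u,S\tilde u)|\leq C\|u\|_W\|\tilde u\|_W,\qquad
\|u\|_W^2:=\int_\Omega Wu^2 .
\end{equation}
We want to solve
\begin{equation}\label{eq}
\psi+S\psi=\psi_\gamma ,
\end{equation}
although $1+S$ need not be invertible. Since $|u(r)|^2\leq\|u\|_\X^2/r$,
the embedding of $\X$ into $L^2(W\,dx\,dv)$ has Hilbert-Schmidt norm at most
$\Lambda^{1/2}$. Its $N$-th singular value is thus at most
$(\Lambda/N)^{1/2}$. Hence there is a closed subspace $\X_N$ of codimension
at most $2N$ on which
\begin{equation}\label{XN}
\|u\|_W^2\leq\frac\Lambda N\|u\|_\X^2,\qquad
\|u\|_2\leq\frac CN\|u\|_\X .
\end{equation}
For the second inequality we require that the profile vanish at $N$
equidistant radii and apply Poincar\'e's inequality to $ru(r)$. Let $Q$ be
the orthogonal projection onto $\X_N$. Then
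$\|QSQ\|\leq C\Lambda/N\leq1/2$ if $C_0$ is large, and we put
\[
\psi:=(1+QSQ)^{-1}\psi_\gamma .
\]
We now impose linear conditions on $\gamma\in\R^{6N}$. At most $2N$
conditions ensure that $\psi_\gamma\in\X_N$, and hence $\psi\in\X_N$. At
most $2N$ further ones ensure that $(1-Q)S\psi=0$, so that (\ref{eq}) holds.
By Lemma~\ref{inv}~(b) and the same singular value bound as before, $N$
more conditions ensure that
\[
\|(\Pi_\sigma-P)p_\gamma\|_2\leq\varrho(\sigma)N^{-1/2}|\gamma| .
\]
Since $5N<6N$, some unit vector $\gamma$ satisfies all of them. By
Lemma~\ref{wkb}, $\|\psi\|_\X\leq CN$ and
$\|\psi-\psi_\gamma\|_\X\leq C\Lambda$. With (\ref{XN}) and
Lemma~\ref{wkb} again,
\[
\|\psi-p_\gamma\|_2\leq C\Lambda/N .
\]
This proves (b). For $C_0$ large it also proves (c), with $h$ from
Lemma~\ref{inv}~(a).

To prove (a), let $u$ be the orthogonal projection of $U_g$ onto $\X$.
Then $\la g,\psi\ra=-(u,\psi)$ by the Poisson equation, and
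$\la BU_g,\chi\ra=\la Bu,\chi\ra$ by Schur's relations. Since
$D\chi=-\psi+\Pi_\sigma\psi-D\chi_0$, we find from (\ref{chi0}) that
\[
\la g,D\chi\ra+\la BU_g,\chi\ra
=(u,\psi+S\psi-\psi_\gamma)+\la g,\Pi_\sigma\psi\ra-\la g,D\chi_0\ra ,
\]
and the first term vanishes by (\ref{eq}). \prfe

\section{Dynamical instability}

For $h\in\A\cap C^\infty$ and small $\epsilon>0$ the function
$f_0+\epsilon h$ is non-negative, bounded, and compactly supported. Such
data launch a unique global solution $f_\epsilon$ of the Vlasov-Poisson
system, which has compact support and is constant along characteristics,
cf.\ \cite{P,S,Lo}. To take translations into account we define
\[
\dist(f,f_0):=\inf_{a\in\R^3}\|f-T^af_0\|_{L^2(\R^6)},\qquad
T^af_0(x,v):=f_0(x+a,v).
\]

\begin{lemma}\label{nonlin}
Let $g:=f_\epsilon-f_0$.
\begin{itemize}
\item[{\rm(a)}] $\|g(t)\|_{L^2(\R^6)}\leq C\dist(f_\epsilon(t),f_0)$ for
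all $t$.
\item[{\rm(b)}] Suppose that $\|g(t)\|_2\leq G$ on $[0,t_1]$ and that
$t_1G^{2/3}$ is sufficiently small. Then on $[0,t_1]$ the support of $g$
stays in a fixed compact subset of $\Omega$, and for $\chi\in H^1(\Omega)$,
\[
\Bigl|\frac d{dt}\la g,\chi\ra-\la g,D\chi\ra-\la BU_g,\chi\ra\Bigr|
\leq CG^2\|\partial_v\chi\|_3 .
\]
\end{itemize}
\end{lemma}

\prf (a) By uniqueness $f=f_\epsilon(t)$ is even, so it has the same
distance from $T^af_0$ and from $T^{-a}f_0$. Since $f_0\in H^1$ has compact
support, $\|T^af_0-f_0\|_2$ is comparable to $\min(|a|,1)$. Hence
\[
\|T^af_0-f_0\|_2\leq C\|T^af_0-T^{-a}f_0\|_2\leq2C\|f-T^af_0\|_2 ,
\]
and (a) follows from the triangle inequality.

(b) As long as the support lies in $\Omega$, the density $\rho_g$ is
bounded by $C$ in $L^\infty(\R^3)$ and by $CG$ in $L^2(\R^3)$. So
$\nabla U_g$ is bounded by $CG^{2/3}$ in $L^\infty(\R^3)$ and by $CG$ in
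$L^6(\R^3)$. Along characteristics $|\dot E|=|v\cdot\nabla U_g|\leq CG^{2/3}$,
which proves the first assertion. The expression to be estimated equals
$|\la g,\nabla U_g\cdot\partial_v\chi\ra|$, and H\"older's inequality
completes the proof. \prfe

\begin{theorem}\label{main}
Let $f_0$ satisfy {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[{\rm(a)}] There is $h\in\A$ such that the solution of (\ref{lin})
with $g(0)=h$ satisfies $\sup_{t\geq0}\|g(t)\|_2=\infty$.
\item[{\rm(b)}] For every $\lambda>0$ there are $h\in\A\cap C^\infty$ and
$t_1>0$ such that for all small $\epsilon>0$,
\[
\sup_{0\leq t\leq t_1}\dist(f_\epsilon(t),f_0)>
\lambda\,\|f_\epsilon(0)-f_0\|_2 .
\]
\end{itemize}
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item[(a)] Consider the states of Lemma~\ref{analytic} which satisfy (A1)
and $-C\leq\phi_E<0$ on $\{\phi>0\}$. Among them, isotropy is {\em necessary
and sufficient} for the boundedness of all solutions of (\ref{lin}) whose
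data are even, have spherical mean zero, and are compactly supported in
$\{f_0>0\}$. Sufficiency is Antonov's theorem, and we recall the argument.
For $\phi=\phi(E)$ the quantity
\[
\iint\frac{g^2}{|\phi'|}\,dv\,dx-\frac1{4\pi}\int|\nabla U_g|^2dx
\]
is conserved. Let $V:=4\pi\int|\phi'|dv$. On harmonics of degree one the
operator $-\Delta-V$ is non-negative, since it annihilates the positive
profile $U_0'$. On higher harmonics it is thus at least $4/r^2\geq cV$. By
the Cauchy-Schwarz inequality the conserved quantity then dominates
$c\|g\|_2^2$.
\item[(b)] The smooth perturbations used above redistribute the orbital
planes at fixed $E$ and $L$. They keep the mass, and they change the energy
and the smooth Casimir functionals only by $O(\epsilon^2)$. They are not of
the form $\{\chi,f_0\}$, to which energy arguments such as \cite{PA}
are restricted.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{main}.}
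We apply Theorem~\ref{adjoint} with $\delta=N^{-10}$. Let $g$ solve
(\ref{lin}) with the function $h$ from that theorem as initial datum, and
let $G:=\sup_{t\geq0}\|g(t)\|_2$. By (\ref{weak}) and (\ref{parity}),
$\la g,P\psi\ra$ is constant, and its value is
$\la h,\psi\ra\geq cN^{-1/2}$ since $Ph=h$. If $G$ is finite,
Theorem~\ref{adjoint} gives
\begin{align*}
\frac d{dt}\la g,\chi\ra
&=\la g,P\psi\ra+\la g,(\Pi_\sigma-P)\psi-D\chi_0\ra\\
&\geq N^{-1/2}\Bigl(c-G\,\bigl(\varrho(\sigma)
+C\Lambda(\sigma)N^{-1/2}\bigr)\Bigr).
\end{align*}
But $\la g,\chi\ra$ is then bounded, so the right hand side cannot be
positive. In either case
\[
G\geq\frac c{\varrho(\sigma)+C\Lambda(\sigma)N^{-1/2}} .
\]
Taking first $\sigma$ small and then $N$ large, we see that $G$ is
arbitrarily large for suitable $h\in\A\cap C^\infty$ of norm one. The space
$\A$ is closed, so (a) follows from the uniform boundedness principle.

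For (b), choose such an $h$ and a time $t_1$ with
$\|g(t_1)\|_2>C\lambda$, where $C$ is the constant in
Lemma~\ref{nonlin}~(a). Suppose that the assertion fails along a sequence
$\epsilon\to0$. Then $(f_\epsilon-f_0)/\epsilon$ is bounded by $C\lambda$ in
$L^\infty(0,t_1;L^2)$. By Lemma~\ref{nonlin}~(b) every weak-$\ast$ limit
solves (\ref{lin}) with datum $h$, and so equals $g$. This contradicts the
choice of $t_1$. \prfe

\section{Rates of growth; the anisotropic polytropes}

To obtain rates we have to know how many orbits are nearly closed. Let $R$
be the outer radius of $\supp\rho_0$. We add the following assumption.
\begin{itemize}
\item[(A3)] The function $w$ is bounded, and $E\leq U_0(R)$ on $\supp f_0$.
For some $l\geq0$, $r^{-2l}\rho_0(r)$ has a positive limit at $r=0$.
Moreover, $\alpha\in C^1(]0,R[)$, and for each $R'<R$ there is $c>0$ with
$\alpha'(r)\leq-c\,r^{1+2l}$ on $]0,R']$.
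\end{itemize}

\begin{lemma}\label{examples}
The assumptions {\rm(A1)--(A3)} hold for the polytropes (\ref{poly}) with
$l\geq1/2$ and $1\leq k<3l+7/2$. They also hold for
$(E_0-E-\beta L)_+^k$ with $1\leq k<7/2$, if $E_0-U_0(0)$ is fixed and
$\beta>0$ is small.
\end{lemma}

\prf Only the condition on $\alpha$ needs proof. For (\ref{poly}) with any
$l\geq0$ we have $\rho_0=c\,r^{2l}y^n$ on $]0,R[$, where $y=E_0-U_0$ and
$1<n=k+l+3/2<5+4l$. Put $\xi:=-ry'/y$ and $z:=3+2l-n\xi-\alpha$. Then
$r\alpha'=\alpha z$ and $r\xi'=\xi(\alpha+\xi-1)$. These equations yield the
Pohozaev identity
\[
r\Bigl[My\Bigl(\xi-1+\frac{2\alpha}{n+1}\Bigr)\Bigr]'
=My\,\alpha\,\frac{5+4l-n}{n+1}>0 ,
\]
so that $\alpha+\xi>1$. They also yield
$r(Mz)'=-nM\xi(\alpha+\xi-1)$. On $]0,R']$ both $\alpha$ and
$\alpha+\xi-1$ are bounded below by positive constants, and
$\xi\geq cr^{2+2l}$. Hence $z\leq-cr^{2+2l}$ there, as required.

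In the second case $l=0$ and $\rho_0=c\,y^n/(1+2\beta r^2)$, so that
$r\alpha'=\alpha z$ with
$z=3-n\xi-\alpha-4\beta r^2/(1+2\beta r^2)$. As $\beta\to0$, the radius
converges to the radius $R_0$ of the isotropic polytrope, and the smooth
even function $z/r^2$ converges locally uniformly on $[0,R_0[$ to a negative
limit. Near the boundary $n\xi>3$ uniformly in $\beta$, so $z<0$ there as
well. \prfe

For the rest of this section we assume (A3), and we choose
$U_0(R)<E_1<U_0(R)/2$. The upper bound is the energy of the circular orbit
of radius $R$. So there are $R_1<R$ and $R_2$ such that all orbits in
$\Omega$ satisfy $r_-\leq R_1$ and $r_+\leq R_2$. On $]0,R_2]$ the function
$\alpha$ is bounded and non-increasing, $U_0'$ is comparable to $r^{1+2l}$,
and $|\partial_x^2U_0|\leq Cr^{2l}$.

\begin{lemma}\label{measure}
On $\Omega$ we have $T\leq Cr_+^{-l}$, and
\[
\int_{\Omega\cap\{\omega_\ast<\sigma\}}|x|^{-2}\,dv\,dx
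\leq C\sigma\log\frac2\sigma,\qquad0<\sigma\leq1 .
\]
\end{lemma}

\prf We use the coordinates $r=r_+$ and $e$ on the set
$\{er\leq R_1,\ r\leq R_2\}$. Let $V$ be the mean of $U_0'$ over $[er,r]$.
It is comparable to $r^{1+2l}$, and
$|r\partial_rV|+|\partial_eV|\leq Cr^{1+2l}$. We have
\[
L=\frac{2e^2r^3V}{1+e},\qquad E=U_0(r)+\frac L{2r^2}.
\]
Thus $\sqrt L$ is comparable to $er^{2+l}$, and
$dE\,d\sqrt L\leq Cr^{3+3l}dr\,de$. At the radius $y$ the orbit satisfies
\[
\dot y^2\geq(r-y)\,r^{1+2l}\bigl(c-Ce^2r^2/y^2\bigr).
\]
So for large $C_1$ it spends a time $O(r^{-l})$ per period in
$\{y\geq C_1er\}$. During the rest of the period
$\dot\vartheta=\sqrt L/y^2\geq cr^l$, and $\Theta\leq2\pi$. This proves the
bound for $T$.

We claim that at fixed $e$,
\begin{equation}\label{twist}
r\,\partial_r\Theta\geq c\,e\,r^{2+2l}.
\end{equation}
The ratio $r_\theta/r$ does not depend on $r$, and $p'(\theta)$ is
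$M(r_\theta)$ divided by its integral over $[0,1]$. Hence
\[
-r\,\partial_rp(\theta)=\int_0^\theta\!\int_\theta^1
\bigl(\alpha(r_{s'})-\alpha(r_s)\bigr)\,dp(s')\,dp(s),
\]
and the integrand is non-negative. Let $r_\ast:=\min(r,(R_1+R)/2)$, so that
$r_\ast\geq cr$ and $r_\ast-r_-\geq c(1-e)r$. Divide the upper half of
$[r_-,r_\ast]$ into three equal intervals. Each of them has $dp$-measure at
least $c$. Across the middle one $\alpha$ drops by at least
$c(1-e)r^{2+2l}$. So $-r\partial_rp(\theta)\geq c(1-e)r^{2+2l}$ whenever
$r_\theta$ lies in the middle interval, and these $\theta$ form a set of
length at least $ce$. The bracket in (\ref{theta}) is bounded above, because
$\alpha$ is bounded and hence $p(\theta)-\theta\leq C(1-e)$. Differentiating
(\ref{theta}) now gives (\ref{twist}).

Since $\int_0^Tr(s)^{-2}ds=\Theta/\sqrt L$, the integral in the lemma is at
most $C\iint r^{3+3l}dr\,de$, taken over $\{\omega_\ast<\sigma\}$. The part
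where $\sigma T>1$ has $r^l\leq C\sigma$ and contributes $O(\sigma)$. On the
remaining part $\Theta$ is within $C\sigma r^{-l}$ of one of finitely many
numbers $2\pi n/m$. For fixed $e$, (\ref{twist}) shows that the set of such
$r\in[r_0,2r_0]$ has length at most $Cr_0\min(1,\sigma r_0^{-2-3l}/e)$.
Integrating in $e$, we obtain a contribution
$Cr_0^2\,\sigma\log(2/\sigma)$, and we sum over dyadic values of $r_0$. \prfe

\begin{lemma}\label{flow}
The characteristics of $U_0$ satisfy $|\partial_vX(t,x,v)|\leq C|t|$ for
$(x,v)\in\Omega$ and $t\in\R$.
\end{lemma}

\prf By continuity it suffices to consider non-circular orbits with $L>0$.
By Lemma~\ref{measure}, solutions of the variational equation
$\ddot\xi=-\partial_x^2U_0(X)\xi$ satisfy $|\ddot\xi|\leq CT^{-2}|\xi|$.
This proves the assertion for $|t|\leq T$. Let $\mathcal R$ be the rotation
by $\Theta$ about the normal $\mathbf n$ of the orbital plane, so that
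$X(t+T)=\mathcal RX(t)$. The map
$\mathcal M:\xi\mapsto\mathcal R^{-1}\xi(\cdot+T)$ acts on the space of
solutions, and it is bounded by $C$ in the norm
$|\xi(0)|+T|\dot\xi(0)|$. It suffices to show that
$\|\mathcal M^n\|\leq C|n|$ for $n\neq0$.

Solutions split into a part normal to the orbital plane and a part within
it. The normal solutions are $a\times X(t)$ with $a\perp\mathbf n$. On this
two-dimensional space $\mathcal M$ has the eigenvalues $e^{\pm i\Theta}$, so
its powers grow at most linearly. On the four-dimensional space of planar
solutions $\mathcal M$ preserves the functionals $dE$ and $dL$. Their common
kernel is spanned by $\dot X$ and $\mathbf n\times X$, which $\mathcal M$
leaves fixed. So $(\mathcal M-1)^2=0$ there, and
$\mathcal M^n=1+n(\mathcal M-1)$. \prfe

\begin{theorem}\label{rates}
Let $f_0$ satisfy {\rm(A1)--(A3)}. Then there is $h\in\A\cap C^\infty$ with
the following properties.
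\begin{itemize}
\item[{\rm(a)}] For every $\theta<1/2$ and all large $t$, the solution of
(\ref{lin}) with $g(0)=h$ satisfies
\[
\sup_{0\leq s\leq t}\|g(s)\|_2\geq t^\theta .
\]
\item[{\rm(b)}] For every $\theta>5/6$ and all small $\epsilon>0$, the
solution of the Vlasov-Poisson system with $f_\epsilon(0)=f_0+\epsilon h$
satisfies
\[
\sup_{0\leq t\leq\epsilon^{-1/3}}\dist(f_\epsilon(t),f_0)\geq\epsilon^\theta .
\]
\end{itemize}
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item[(a)] For the polytropes of Lemma~\ref{examples}, the usual
energy-Casimir distance is
\[
d(f,f_0)=\iint\bigl[\Phi(f,L)-\Phi(f_0,L)+(E-E_0)(f-f_0)\bigr]dv\,dx,
\]
where $\Phi(f,L)=\frac k{k+1}f^{1+1/k}L^{-l/k}$. It is $O(\epsilon^2)$ for
our data, and it dominates $c\|f-f_0\|_2^2$ for uniformly bounded $f$. So it
grows from order $\epsilon^2$ to at least $\epsilon^{5/3+o(1)}$, whatever
shift is applied.
\item[(b)] Isotropic polytropes with $k\geq1$ behave differently. By
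\cite{LMR2}, the squared $L^2$-distance of $\nabla U_f$ from the shifts of
$\nabla U_0$ is controlled by the excess energy plus the $L^1$-distance of
the decreasing rearrangements of $f$ and $f_0$. Both are $O(\epsilon^2)$ for
data of our kind. Conservation of the energy-Casimir functional then gives
$\dist(f_\epsilon(t),f_0)=O(\epsilon)$ for all times.
\item[(c)] The proof is not affected if the datum is multiplied by
$1+O(\epsilon^2)$. In this way a constraint on one Casimir functional, as in
\cite{GR2}, can be met exactly.
\item[(d)] We do not expect $5/6$ to be optimal. Heuristically, the
resonance zones have width $\epsilon^{1/2}$, which suggests the exponent
$3/4$.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{rates}.}
Let $\sigma=2^{-\nu}$ with a large integer $\nu$. We write $a\lesssim b$ if
$a\leq C\nu^Cb$. A dyadic decomposition and Lemma~\ref{measure} give
\begin{equation}\label{dyadic}
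\int_\Omega\frac{|x|^{-2}}{\sigma+\omega_\ast}\leq C\nu^2,\qquad
\int_\Omega\frac{|x|^{-2}}{(\sigma+\omega_\ast)^2}\leq\frac{C\nu}\sigma .
\end{equation}
In particular $\Lambda(\sigma)\leq C\nu^2$. So for all $\nu\geq\nu_0$, where
$\nu_0\geq2$ is large, we can apply Theorem~\ref{adjoint} with $N=\nu^5$ and
$\delta=\sigma$. We obtain functions $\psi=\psi^{(\nu)}$, $\chi_0$, $\chi$,
and $h^{(\nu)}$.

We first estimate the test functions. Since $|\psi|\lesssim|x|^{-1/2}$,
the bounds (\ref{mult}) and (\ref{dyadic}) and Theorem~\ref{adjoint}~(b)
imply that
\begin{equation}\label{l2}
\|\chi\|_2\lesssim\sigma^{-1/2},\qquad
\|D\chi_0\|_2\lesssim\sigma^{1/2},\qquad
\|D\Pi_\sigma\psi\|_2\lesssim\sigma^{3/2}.
\end{equation}
By (\ref{eq}), (\ref{psij}), (\ref{S}), and (\ref{dyadic}),
\[
|(u,\psi)|\leq|(u,\psi_\gamma)|+C\|u\|_W\|\psi\|_W
\lesssim\sup_r\,r|u(r)|,\qquad u\in\X .
\]
If $u$ is the projection of some $U\in C_c^\infty(\R^3)$ onto $\X$, then
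H\"older's inequality gives $r|u(r)|\leq C\|\nabla U\|_{L^{3/2}(\R^3)}$. By
duality and the Calder\'on-Zygmund inequality,
$\|\nabla\psi\|_{L^3(\R^3)}\lesssim1$. The flow preserves measure, so
Lemma~\ref{flow} yields
\begin{equation}\label{l3}
\|\partial_v\Pi_\sigma\psi\|_3\lesssim\sigma^{-1},\qquad
\|\partial_v\chi\|_3\lesssim\sigma^{-2}.
\end{equation}
Both functions belong to $H^1(\Omega)$, since the flow is $C^1$.

Next we choose one datum which serves for all $\nu$. Let
\[
h:=\sum_{\nu\geq\nu_0}\xi_\nu\,e^{-\sqrt\nu}\,h^{(\nu)},
\]
where the $\xi_\nu$ are independent and uniformly distributed in $[-1,1]$.
By Theorem~\ref{adjoint}~(c) the series converges in every $C^s$, and
$h\in\A$. As a function of $\xi_\nu$, the number $\la h,\psi^{(\nu)}\ra$ is
affine with slope at least $c\,\nu^{-5/2}e^{-\sqrt\nu}$. The probability
that its modulus is less than $\nu^{-2}$ times this slope is at most
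$\nu^{-2}$. Since $\sum_{\nu\geq2}\nu^{-2}<1$, we can fix the $\xi_\nu$ such
that
\begin{equation}\label{lower}
|\la h,\psi^{(\nu)}\ra|\geq c\,\nu^{-9/2}e^{-\sqrt\nu}=\sigma^{o(1)}
\quad\mbox{for all }\nu\geq\nu_0 .
\end{equation}

To prove (b), choose $\nu$ such that
$\epsilon^{1/3}\leq\sigma<2\epsilon^{1/3}$, and suppose that the assertion
fails for this $\epsilon$. By Lemma~\ref{nonlin}~(a), $g=f_\epsilon-f_0$
then satisfies $\|g(t)\|_2\leq G:=C\epsilon^\theta$ on $[0,1/\sigma]$. Since
$G^{2/3}/\sigma\to0$ as $\epsilon\to0$, Lemma~\ref{nonlin}~(b) applies. Let
$I(t):=\la g(t),\Pi_\sigma\psi\ra$. Then $I(0)=\epsilon\la h,\psi\ra$,
because $Dh=0$. By (\ref{parity}), Theorem~\ref{adjoint}~(a), (\ref{l2}),
and (\ref{l3}),
\[
|I'(t)|\lesssim\sigma^{3/2}G+\sigma^{-1}G^2,\qquad
\Bigl|\frac d{dt}\la g,\chi\ra-I(t)\Bigr|
\lesssim\sigma^{1/2}G+\sigma^{-2}G^2 .
\]
We average over $[0,1/\sigma]$ and use that
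$|\la g,\chi\ra|\lesssim\sigma^{-1/2}G$. The result is
\begin{equation}\label{final}
|I(0)|\lesssim\sigma^{1/2}G+\sigma^{-2}G^2 .
\end{equation}
Together with (\ref{lower}) this says that
\[
\epsilon^{1+o(1)}\leq\epsilon^{\theta+1/6}+\epsilon^{2\theta-2/3}.
\]
Both exponents on the right exceed one, so this is false for small
$\epsilon$, and (b) is proved.

For a solution of (\ref{lin}) the same argument gives (\ref{final}) without
the quadratic term, with $I(0)=\la h,\psi\ra$ and
$G=\sup_{0\leq s\leq1/\sigma}\|g(s)\|_2$. Hence $G\geq\sigma^{-1/2+o(1)}$ by
(\ref{lower}). Choosing $\nu$ with $t/2<1/\sigma\leq t$ proves (a). \prfe

\end{document}
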